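# Torsion sections and a short proof of Nagano's theorem on four families of toric K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagano determined the lattices, period differential equations and monodromy groups of four two-parameter families of toric K3 surfaces. He also showed that one of the equations uniformizes the symmetric Hilbert modular orbifold of $\mathbb Q(\sqrt5)$. We give a short proof that treats the four families together, using one elliptic fibration with finite Mordell–Weil group on each surface. We also correct one of the monodromy groups, which has index two in the group originally stated.

## 1. The theorem

Let $S_j(\lambda,\mu)$ be the smooth minimal model of the surface $f_j=0$ in $(\mathbb C^*)^3$, where

$$
\begin{aligned}
f_0&=1+x+y+z+\frac{\lambda}{z}+\frac{\mu}{xyz^2}, &
f_1&=1+x+y+z+\frac{\lambda}{yz}+\frac{\mu}{xz},\\
f_2&=1+x+y+z+\frac{\lambda}{yz}+\frac{\mu}{xyz}, &
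f_3&=1+x+y+z+\frac{\lambda}{xy}+\frac{\mu}{z}.
\end{aligned}
$$

A *period* is an integral of $\omega=\operatorname{Res}\dfrac{dx\,dy\,dz}{xyz\,f_j}$ over a 2-cycle. The parameters range over a sufficiently small dense Zariski open set $\Lambda\subset\mathbb C^2$. Shrinking $\Lambda$ does not change the monodromy group.

**Lattices.** Root lattices are negative definite, and $U$ is the hyperbolic plane. Put $T_j=U\oplus L_j$, where

$$
L_0=\begin{pmatrix}2&1\\1&-2\end{pmatrix},\quad
L_1=\begin{pmatrix}0&3\\3&0\end{pmatrix},\quad
L_2=\begin{pmatrix}0&3\\3&-2\end{pmatrix},\quad
L_3=\begin{pmatrix}0&3\\3&2\end{pmatrix}.
$$

Note that $L_0(-1)\cong L_0$, $L_1(-1)\cong L_1$ and $L_2(-1)\cong L_3$.

Let $\mathcal D_j$ be one component of $\{[v]\in\mathbb P(T_j\otimes\mathbb C): v^2=0,\ v\cdot\bar v>0\}$. Let $O^+(T_j)$ be its stabilizer in $O(T_j)$, and put $PO^+(T_j)=O^+(T_j)/\{\pm1\}$. Let $\Gamma_j\subset PO^+(T_j)$ consist of the elements acting as $\pm1$ on $T_j^*/T_j$.

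**Operators.** Put $\alpha=\lambda\partial_\lambda$ and $\beta=\mu\partial_\mu$, and define $\vartheta,D,D'$ as follows.

| $j$ | $\vartheta$ | $D$ | $D'$ |
|---|---|---|---|
| 0 | $2\alpha+5\beta$ | $\alpha(\alpha+2\beta)-\lambda(\vartheta+1)(\vartheta+2)$ | $4\alpha^2-2\alpha\beta+5\beta^2-8\lambda(\alpha+1)(\vartheta+1)+25\mu\partial_\lambda^2$ |
| 1 | $3\alpha+3\beta$ | $\beta^2-\frac\mu\lambda\alpha^2$ | $\alpha^2+3\lambda(\vartheta+1)(\vartheta+2)$ |
| 2 | $3\alpha+4\beta$ | $\beta^2+\frac\mu\lambda\alpha(\vartheta+1)$ | $\alpha(3\alpha+2\beta)-\frac\mu\lambda\alpha(\alpha-1)+9\lambda(\vartheta+1)(\vartheta+2)$ |
| 3 | $3\alpha+2\beta$ | $\beta^2-\mu(\vartheta+1)(\vartheta+2)$ | $\alpha(3\alpha-2\beta)+9\lambda(\vartheta+1)(\vartheta+2)+4\mu\alpha(\vartheta+1)$ |

**The Hilbert modular orbifold.** Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt5)$. Let $\tau$ exchange the factors of $\mathbb H^2$, and put $G=\langle PSL_2(\mathcal O),\tau\rangle$. The standard coordinates on $\mathbb H^2/G$ come from the following result of Hirzebruch [Hi] and Kobayashi–Kushibiki–Naruki [KKN].

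> **(H)** Klein's icosahedral invariants give symmetric Hilbert modular forms $\mathfrak A,\mathfrak B,\mathfrak C$ of weights $2,6,10$. The functions $X=\mathfrak B/\mathfrak A^3$ and $Y=\mathfrak C/\mathfrak A^5$ identify the part $\mathfrak A\ne0$ of $\mathbb H^2/G$ with $\mathbb C^2\setminus\{0\}$. The branch curve there is $YK=0$, where
> $$K=1728X^5-720X^3Y+80XY^2-64(5X^2-Y)^2-Y^3 .$$

A system of rank four in $X,Y$ is *uniformizing* if a basis of solutions gives the multivalued inverse of the quotient map. Here $\mathbb H^2$ is embedded in $\mathbb P^3$ by $(z_1z_2:z_1:z_2:1)$.

**Theorem.** *Let $j\in\{0,1,2,3\}$.*

**(a)** *For very general $(\lambda,\mu)$, the surface $S_j(\lambda,\mu)$ is a K3 surface with Néron–Severi lattice $E_8^2\oplus L_j(-1)$, of rank $18$, and transcendental lattice $T_j$.*

**(b)** *The projective monodromy group is $\Gamma_j$. For $j=0,2,3$ it equals $PO^+(T_j)$. The group $\Gamma_1$ has index two in $PO^+(T_1)$, and the symmetry $(x,y,\lambda,\mu)\mapsto(y,x,\mu,\lambda)$ supplies the other coset.*

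**(c)** *The system $DZ=D'Z=0$ has a four-dimensional solution space, spanned by the periods.*

**(d)** *There is an isomorphism $(\mathcal D_0,\Gamma_0)\cong(\mathbb H^2,G)$. The birational substitution*

$$
X=\frac{25\mu}{2(\lambda-1/4)^3},\qquad Y=-\frac{3125\mu^2}{(\lambda-1/4)^5}\tag{1}
$$

*turns the system for $j=0$ into a uniformizing system of $\mathbb H^2/G$. With $Q=36X^2-32X-Y$, this system is*

$$
\begin{aligned}
QZ_{XX}&+20(4X^2+3XY-4Y)Z_{XY}+\frac{2(20X^3+9X^2Y-8XY+Y^2)}{XY}Z_X\\
&+\frac{10Y(8-3X)}{X}Z_Y+\frac{2(8X-Y)}{X^2}Z=0,\\[4pt]
QZ_{YY}&+\frac{2(54X^3-50X^2-3XY+2Y)}{5Y}Z_{XY}+\frac{2(27X^3-25X^2-3XY+2Y)}{5Y^2}Z_X\\
&+\frac{2(135X^3-120X^2-3XY-2Y)}{5XY}Z_Y+\frac{2(9X-10)}{25XY}Z=0.
\end{aligned}\tag{2}
$$

### Previous work

The theorem is Nagano's [N, Theorems 3.1, 4.1, 5.2, 5.3, 6.3]. We have multiplied some of his operators by nonzero factors, and made two necessary corrections to the arXiv text.

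* Theorem 5.3 of [N] gives $PO^+(T_1)$ as the group for $j=1$. Part (b) shows that this holds only after identifying $(\lambda,\mu)$ with $(\mu,\lambda)$. The corrected statement agrees with the description of the moduli space in [HNU].
* For $j=3$, the first term of $D$ is printed in [N] as $\alpha^2$ instead of $\beta^2$. The printed operator does not annihilate the period $1-6\lambda+2\mu+\cdots$.

Nagano proves (a) using fibrations of Mordell–Weil rank one, determinant computations that exclude divisibility of sections, and four explicit changes of basis in rank 18. For (c) he computes four Pfaffian systems and checks their integrability. For (d) he uses the Sasaki–Yoshida theory of conformal structures [SY] and Sato's uniformizing equation [Sa].

Later work builds on these computations. Hashimoto–Nagano–Ueda [HNU] extend the period maps for $j=0,1$ to compactifications. For $j=0$, they and [N2] quote (a) and (1) from [N]. Matsumura–Nagano [MN] extend the Mordell–Weil approach to the remaining Fano polytopes. There are also general approaches to the lattices, by computer [R] and through Iritani's mirror theorem [U].

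### What is new

The contribution is the proof. Elementary substitutions give, in all four cases, a fibration whose Mordell–Weil group has order 2 or 3 for very general parameters. This has four consequences.

* The lattices are read off from groups of order 5 or 9.
* One application of the Torelli theorem gives both the Picard number and the monodromy group.
* Knowing the monodromy reduces (c) to four cubic identities. No Pfaffian system or integrability check is needed.
* A weight argument shows that the period map for $j=0$ is affine-linear in the coordinates (1), and the branch curve forces it to be the identity. Neither [SY] nor [Sa] is needed.

No result of [N] or its sequels is used. I do not claim the individual fibrations as new. The one for $j=0$ appears in [N3], where it is used to construct Kummer surfaces. The one for $j=3$ is an auxiliary fibration in [N]. A specialization of the fibre configuration for $j=1$ appears in [GP].

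Deducing monodromy from the Torelli theorem is also Nagano's strategy. The cubic identities reflect the factorization of hypergeometric operators familiar from [HKTY]. Comparing coefficients with modular forms by homogeneity is a standard device, used for example in [V].

## 2. Standard results used

Besides (H) and Kodaira's table of singular fibres, we use the following general results.

**(S) Shioda [Sh].** Consider an elliptic K3 surface with zero section $O$. The section $O$ and the fibre components span a lattice $U\oplus R$, and $NS/(U\oplus R)$ is the Mordell–Weil group. Here $R$ is the sum of the root lattices of the reducible fibres, and $R^*/R$ is the product of their component groups. Recording which components a section meets gives a homomorphism from the Mordell–Weil group to $R^*/R$. For a nonzero torsion section $P$, the contributions of these components add up to $4+2P\cdot O$.

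| fibre | lattice | group | pairing mod $\mathbb Z$ | contribution of $i\neq0$ |
|---|---|---|---|---|
| $I_n$ | $A_{n-1}$ | $\mathbb Z/n$ | $ii'/n$ | $i(n-i)/n$, for $0<i<n$ |
| $IV^*$ | $E_6$ | $\mathbb Z/3$ | $-ii'/3$ | $4/3$ |
| $III^*$ | $E_7$ | $\mathbb Z/2$ | $ii'/2$ | $3/2$ |

The norm of a class in $R^*/R$ is minus its total contribution, modulo $2\mathbb Z$.

**(L) Nikulin [Ni, §§1.4–1.6, Corollary 1.13.3].** The even overlattice defined by an isotropic subgroup $H$ of a discriminant group has discriminant form $H^\perp/H$.

If $N,T$ are nondegenerate mutual orthogonal complements in an even unimodular lattice, their discriminant groups are canonically isomorphic, with opposite forms. Isometries of $N$ and $T$ extend together to the unimodular lattice exactly when they agree on this group.

An indefinite even lattice of rank $r\ge3$ is determined by its signature and discriminant form if its discriminant group has at most $r-2$ generators.

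**(T) Torelli theorem [Hu, Chapter 7].** A Hodge isometry between the second integral cohomology groups of two K3 surfaces is induced by an isomorphism if it takes an ample class to an ample class.

**(B) Borel [B1, B2].** A period map from a smooth algebraic variety to an arithmetic quotient of a bounded symmetric domain is algebraic. If $T$ has signature $(2,2)$, the Zariski closure of a finite-index subgroup of $O(T)$ contains $SO(T\otimes\mathbb C)$. Such a subgroup therefore acts irreducibly on $T\otimes\mathbb C$.

**(R) Simultaneous resolution [Br].** A proper flat family of surfaces with only rational double points has a simultaneous minimal resolution, locally on the base and after a finite surjective base change.

## 3. The fibrations

Put $\kappa=1-4\lambda$ and make the following birational substitutions.

| $j$ | $t$ | $u$ | $v$ | $p(t)$ | $q(t)$ |
|---|---|---|---|---|---|
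| 0 | $1/x$ | $-4t^2yz$ | $t(1+x+2z)$ | $1+2t+\kappa t^2$ | $16\mu t^5$ |
| 1 | $x/y$ | $t(x+y)$ | $tz$ | $t$ | $t^2(1+t)(\lambda t+\mu)$ |
| 2 | $x$ | $ty$ | $tz$ | $t(1+t)$ | $t^2(\lambda t+\mu)$ |
| 3 | $z$ | $tx$ | $ty$ | $t^2+t+\mu$ | $\lambda t^3$ |

They give

$$
4t^2zf_0=v^2-u-p-\frac qu,\qquad tf_j=u+v+p+\frac q{uv}\quad(j=1,2,3).
$$

Set $(\xi,\zeta)=(u,uv)$ for $j=0$, and $(\xi,\zeta)=(-q/u,-qv/u)$ otherwise. We obtain the Weierstrass equations

$$
\begin{array}{llll}
j=0: & \zeta^2=\xi^3+p\xi^2+q\xi, & c_4=16(p^2-3q), & \Delta=16q^2(p^2-4q),\\
j\ge1: & \zeta^2+p\xi\zeta-q\zeta=\xi^3, & c_4=p(p^3+24q), & \Delta=-q^3(p^3+27q).
\end{array}\tag{3}
$$

These are the usual normal forms in which $P=(0,0)$ has order $\ell$, with $\ell=2$ for $j=0$ and $\ell=3$ otherwise. A coordinate change preserving such a form is a scaling $(\xi,\zeta)\mapsto(r^2\xi,r^3\zeta)$. Hence

$$J(t)=p^\ell/q$$

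is an invariant of the elliptic curve together with the pair $\pm P$.

At $t=\infty$, regard $c_4$ and $\Delta$ as forms of degrees 8 and 24. Their orders of vanishing $(0,n)$, $(3,8)$ and $(3,9)$ give fibres $I_n$, $IV^*$ and $III^*$ respectively. For general parameters we find the following fibres.

| $j$ | fibres | positions | $R$ |
|---|---|---|---|
| 0 | $I_{10},\ III^*$ | $0,\ \infty$ | $A_9\oplus E_7$ |
| 1 | $IV^*,\ IV^*,\ I_3,\ I_3$ | $0,\ \infty,\ -1,\ -\mu/\lambda$ | $E_6^2\oplus A_2^2$ |
| 2 | $I_9,\ IV^*,\ I_3$ | $\infty,\ 0,\ -\mu/\lambda$ | $A_8\oplus E_6\oplus A_2$ |
| 3 | $I_9,\ I_9$ | $0,\ \infty$ | $A_8^2$ |

The other zeros of $\Delta$ solve $J=4$ (for $j=0$) or $J=-27$ (for $j\ge1$). They are simple for general parameters, because varying the parameters can multiply $J$ by any nonzero constant. So the table lists all reducible fibres.

The equations (3) are minimal everywhere, and their Weierstrass coefficients satisfy $\deg a_i\le2i$. They therefore define K3 surfaces. Under our substitutions, $\omega$ becomes, up to sign, the nowhere vanishing 2-form

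$$
\frac{dt\wedge d\xi}{\zeta}\quad(j=0),\qquad \frac{dt\wedge d\xi}{2\zeta+p\xi-q}\quad(j\ge1).
$$

Choose $\Lambda$ so that the surfaces form a smooth family with these fibres. For $j=1$, take $\Lambda$ symmetric in $\lambda,\mu$.

## 4. The lattices

Let $N$ be the primitive closure of $U\oplus R$ in $H^2(S_j,\mathbb Z)$, and let $T=N^\perp$. In each case $R$ has rank 16, so the signatures of $N$ and $T$ are $(1,17)$ and $(2,2)$.

**Lemma 1.** *We have $N\cong E_8^2\oplus L_j(-1)$ and $T\cong T_j$.*

*Proof.* By (S), $N/(U\oplus R)$ is the group of torsion sections. The contributions of a nonzero torsion section add up to an even integer that is at least 4.

For $j=0,1$, the largest possible sum is 4. For $j=2,3$, note that the contributions of $I_9$ are $0,\frac89,\frac{14}9,2,\frac{20}9$. The only possibilities for $j=0,1,2,3$ are therefore

$$
\tfrac52+\tfrac32,\qquad \tfrac43+\tfrac43+\tfrac23+\tfrac23,\qquad 2+\tfrac43+\tfrac23,\qquad 2+2 .
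$$

In particular, every nonzero torsion section has image of order $\ell$ in the cyclic component group of the first listed fibre. So the torsion group embeds in $\mathbb Z/\ell$, and it equals $\langle P\rangle$.

The sums also determine the class of $P$ in $R^*/R$, up to the choice of sign in each factor. Let $H$ be the subgroup generated by this class. Then $N^*/N=H^\perp/H$ has order $20/4=5$ for $j=0$, and $81/9=9$ otherwise. From the table in (S) we get:

| $j$ | class of $P$ | generators of $H^\perp/H$ | norms mod $2\mathbb Z$ |
|---|---|---|---|
| 0 | $(5,1)$ | $(2,0)$ | $2/5$ |
| 1 | $(1,1,1,1)$ | $e=(1,-1,0,0)$ and $e'=(0,0,1,-1)$, orthogonal | $-2/3,\ 2/3$ |
| 2 | $(3,1,1)$ | $(1,1,0)$ | $-2/9$ |
| 3 | $(3,3)$ | $(1,-1)$ | $2/9$ |

These are the discriminant forms of $L_j(-1)$. For $j\ne1$, the listed norm is a diagonal entry of $-L_j^{-1}$. For $j=1$, use the sum and difference of the two dual basis vectors. Now apply (L). ∎

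Fix an isometry $T\cong T_j$ at a base point, taking $[\omega]$ into $\mathcal D_j$. This is possible because $-1_U\oplus1_{L_j}$ exchanges the two components of the period domain. Parallel transport in $\Lambda$ preserves $N$ and $T$, so we obtain a multivalued period map $\Lambda\to\mathcal D_j$.

**Lemma 2.** *The projective monodromy group lies in $\Gamma_j$, and $\Gamma_j$ is related to $PO^+(T_j)$ as stated in* (b).

*Proof.* For $j\neq1$, an isometry of the discriminant form is multiplication by some $a$ with $a^2\equiv1$ modulo 5 or 9. Hence $a=\pm1$, and $\Gamma_j=PO^+(T_j)$.

Let $j=1$. The isometries of the discriminant form are the four sign changes of $e,e'$, so $\Gamma_1$ has index at most two. Monodromy preserves each reducible fibre, since their positions are single-valued on $\Lambda$. It thus acts on each factor of $R^*/R=(\mathbb Z/3)^4$ by a sign. It also preserves $H$, so the four signs agree. Hence it lies in $\Gamma_1$.

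The symmetry $S_1(\lambda,\mu)\to S_1(\mu,\lambda)$ is $(t,u,v)\mapsto(1/t,u/t^2,v/t^2)$. It preserves $O$ and $P$, exchanges the two $IV^*$ fibres, and keeps the two $I_3$ fibres in their listed order. Compose it with transport back to $(\lambda,\mu)$. The resulting isometry takes one value of the period map to another, so it lies in $O^+(T_1)$. Up to an overall sign it sends $(e,e')$ to $(-e,e')$, so it is not in $\Gamma_1$. ∎

## 5. Proof of (a) and (b)

**Proposition 3.** *The period map $\Phi:\Lambda\to\mathcal D_j/\Gamma_j$ is injective.*

*Proof.* Suppose $\Phi(b)=\Phi(b')$. Identify the cohomology of the two surfaces by transport along a path. This matches the fibre class $F$, the section $O$ and the fibre components.

By hypothesis, some $g\in O(T)$ acting as $\pm1$ on $T^*/T$ takes one period line to the other. Replacing $g$ by $-g$ if necessary, we may assume that the sign is $+$. By (L), $1_N\oplus g$ extends to a Hodge isometry of $H^2$.

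This isometry preserves an ample class. Indeed, choose an element of $R$ with positive degree on every fibre component not meeting $O$, and add a large multiple of $O$. The result is relatively ample over $\mathbb P^1$. Adding a large multiple of $F$ gives a class in $N$ that is ample on both surfaces.

By (T), the isometry comes from an isomorphism. This isomorphism preserves the fibration, the zero section, and the order of the reducible fibres in our list. It preserves $\{\pm P\}$, the set of nonzero torsion sections. On the base it fixes $0$ and $\infty$, so it is $t\mapsto ct$, and $J_{b'}(ct)=J_b(t)$. For $j=0,1,2,3$, the function $J$ is

$$
\frac{(1+2t+\kappa t^2)^2}{16\mu t^5},\qquad
\frac{t}{(1+t)(\lambda t+\mu)},\qquad
\frac{t(1+t)^3}{\lambda t+\mu},\qquad
\frac{(t^2+t+\mu)^3}{\lambda t^3}.
$$

In each case $c=1$:

* For $j=0$, the ratio of the two lowest coefficients of $J$ is a nonzero constant. For $j=3$, the same holds for the two highest coefficients.
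* For $j=1$, the fibre at $t=-1$ is preserved.
* For $j=2$, the only zero of $J$ in $\mathbb C^*$ is $t=-1$.

Thus $J_b=J_{b'}$, and the formulas give $b=b'$. ∎

**Proof of (a).** A local lift of $\Phi$ to $\mathcal D_j$ is an injective holomorphic map between complex surfaces, so it is open. At a very general point, $\omega$ is therefore orthogonal to no nonzero vector of $T$. Since $N$ is primitive, $NS=N$ there. Lemma 1 finishes the proof. ∎

**Proof of (b).** By (B), $\Phi$ is algebraic. It is an injective morphism between irreducible surfaces, hence birational. Choose a dense Zariski open set $V\subset\mathcal D_j/\Gamma_j$ over which $\Phi$ is an isomorphism and $\Gamma_j$ acts freely. Its preimage $\widetilde V\subset\mathcal D_j$ is the complement of a proper analytic subset, so it is connected.

Let $o\in\widetilde V$ be a value of the period map, and let $\gamma\in\Gamma_j$. A path from $o$ to $\gamma o$ in $\widetilde V$ projects to a loop in $V\cong\Phi^{-1}(V)\subset\Lambda$. The monodromy of this loop takes $o$ to $\gamma o$, so it equals $\gamma$. Together with Lemma 2, this proves (b). ∎

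## 6. Proof of (c)

**One period.** For small $\lambda,\mu$ we have $|f_j-1|<1$ on the torus $|x|=|y|=|z|=1/4$. Expand $1/f_j=\sum_\nu(1-f_j)^\nu$ and take constant terms. This gives

$$
\eta:=\frac1{(2\pi i)^3}\int\frac{dx\,dy\,dz}{xyz\,f_j}=\sum_{n,m\ge0}c_{n,m}\lambda^n\mu^m,\qquad c_{n,m}=\frac{(-1)^\nu\,\nu!}{\Pi},
$$

with $\nu$ and $\Pi$ as in the table below.

For fixed $x,y$ on their circles, Rouché's theorem in the variable $1/z$ shows that $f_j$ has exactly one zero $z(x,y)$ in $|z|>1/4$. The form $dz/(zf_j)$ is regular at infinity. By the residue theorem, $\pm(2\pi i)^2\eta$ is the period of $\omega$ over the graph of $z(x,y)$.

**It satisfies the equations.** The constant terms of $D\eta$ and $D'\eta$ vanish. For $(n,m)\ne(0,0)$, cancel factorials in the coefficient of $\lambda^n\mu^m$. The two terms of $D$ contribute opposite quantities, namely $\pm n(n+2m)c_{n,m}$ for $j=0$ and $\pm m^2c_{n,m}$ otherwise. The coefficient in $D'\eta$ is $c_{n,m}/\nu$ times the last column below.

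| $j$ | $\nu$ | $\Pi$ | cubic |
|---|---|---|---|
| 0 | $2n+5m$ | $n!\,m!^3\,(n+2m)!$ | $(4n^2-2nm+5m^2)\nu-8n^2(n+2m)-25m^3$ |
| 1 | $3n+3m$ | $n!^2\,m!^2\,(n+m)!$ | $n^2\nu-3n^2(n+m)$ |
| 2 | $3n+4m$ | $n!\,m!^2\,(n+m)!^2$ | $n(3n+2m)\nu+nm^2-9n(n+m)^2$ |
| 3 | $3n+2m$ | $n!^3\,m!^2$ | $n(3n-2m)\nu-9n^3+4nm^2$ |

Each cubic is identically zero, so $D\eta=D'\eta=0$.

**All periods satisfy them.** The periods span the space of functions $\omega\cdot\gamma$ with $\gamma\in T\otimes\mathbb C$. This space has dimension four, because the image of the period map is open in a smooth quadric.

The $\gamma$ for which $\omega\cdot\gamma$ is a solution form a monodromy-invariant subspace, and we have just seen that it is nonzero. By (b) and (B), the monodromy is irreducible. So every period is a solution.

**There are no other solutions.** The principal symbols of $D,D'$ are binary quadratic forms in $\alpha,\beta$. Setting $\mu=0$ and then $\lambda=0$ gives the pairs

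$$
\bigl(\alpha(\alpha+2\beta),\ 4\alpha^2-2\alpha\beta+5\beta^2\bigr),\quad
(\beta^2,\ \alpha^2),\quad
\bigl(\beta^2,\ \alpha(3\alpha+2\beta)\bigr),\quad
\bigl(\beta^2,\ \alpha(3\alpha-2\beta)\bigr).
$$

Each pair is coprime. Hence the symbols are coprime over $\mathbb C(\lambda,\mu)$, and they generate an ideal of colength four.

By induction on the order, the equations express every derivative of a solution in terms of four fixed derivatives, with rational coefficients. The values of these four at a general point determine the solution. So the solution space has dimension at most four. ∎

## 7. Proof of (d)

### 7.1 The group

We recall the classical argument. Write $'$ for conjugation in $\mathbb Q(\sqrt5)$. Twice the norm form of $\mathcal O$ has Gram matrix $L_0$. So $T_0$ is the lattice of matrices

$$
M=\begin{pmatrix}a&b\\b'&d\end{pmatrix},\qquad a,d\in\mathbb Z,\quad b\in\mathcal O,
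$$

with quadratic form $-2\det M$. We may take $\mathcal D_0$ to consist of the lines through

$$
M(z)=\begin{pmatrix}z_1z_2&z_1\\z_2&1\end{pmatrix},\qquad z\in\mathbb H^2 .
$$

The maps $M\mapsto gM\,{}^tg'$ for $g\in SL_2(\mathcal O)$, together with transposition, induce the usual action of $G$. Thus $G\subset PO^+(T_0)$.

Conversely, let $M$ be primitive and isotropic. Since $\mathcal O$ is a principal ideal domain, the left kernel of $M$ contains the second row of some $g\in SL_2(\mathcal O)$. Then $gM\,{}^tg'=\pm M_0$, where $M_0=\operatorname{diag}(1,0)$. So it suffices to consider an element of $O^+(T_0)$ fixing $M_0$.

Such an element preserves the entry $d$, and acts on $M_0^\perp/\mathbb ZM_0=\mathcal O$ by an isometry of the norm form. Up to conjugation, this isometry is multiplication by a unit $\epsilon$. Up to $\tau$ and a translation, the element therefore acts on $\mathbb H^2$ by $z\mapsto(\epsilon z_1,\epsilon'z_2)$. The unit $\epsilon$ is totally positive. It is a square, since the fundamental unit has norm $-1$. So the map comes from a diagonal matrix of $SL_2(\mathcal O)$.

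Hence $G=PO^+(T_0)=\Gamma_0$. In particular, a symmetric modular form $\mathfrak f$ of even weight $k$ defines an $O^+(T_0)$-invariant holomorphic function

$$cM(z)\longmapsto c^{-k}\,\mathfrak f(z)\tag{4}$$

on the cone over $\mathcal D_0$.

### 7.2 The period map is affine-linear

Consider the surfaces

$$
S(A,B,C):\quad v^2=u+\Bigl(5At^2-5Bt+\frac C4\Bigr)+\frac{t^5}{u},\qquad \omega=\frac{dt\wedge du}{uv}.
$$

In the equation of $S_0(\lambda,\mu)$, replace $(t,u,v)$ by $(\rho t,\sigma u,\sqrt\sigma\,v)$, where $\rho=\kappa^2/(400\mu)$ and $\sigma=\kappa\rho^2/5$. This gives

$$
S_0(\lambda,\mu)\cong S(1,X,Y),\qquad X=-\frac{800\mu}{\kappa^3},\quad Y=5\kappa X^2 .\tag{5}
$$

This is the substitution (1), and it is visibly birational. We must show that these parameters $X,Y$ agree with the modular functions in (H).

Suppose that $C\neq0$ and that the quintic $(5At^2-5Bt+C/4)^2-4t^5$ has simple roots. Then the reducible fibres are $I_{10}$ and $III^*$. On this open set the surfaces form a smooth family to which the proof of Lemma 1 applies. The class of $\omega$ is thus a point of the cone over $\mathcal D_0$, well defined modulo $O^+(T_0)$. Evaluating the functions (4) for $\mathfrak A,\mathfrak B,\mathfrak C$ at this point gives holomorphic functions $g_2,g_6,g_{10}$ of $(A,B,C)$.

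*These functions are entire.* If $(B,C)\ne(0,0)$, the Weierstrass equation is minimal everywhere. Indeed, $c_4$ has order at most 2 at $t=0$ and order 3 at $\infty$, and it has no other common zero with $\Delta$. So the Weierstrass models are K3 surfaces with rational double points. By (R), the class of $\omega$ extends, locally after a finite base change, with values in the same cone. Hence the $g_k$ are locally bounded, and they extend holomorphically to the complement of the line $B=C=0$. By Hartogs' theorem they extend to $\mathbb C^3$.

*They are weighted homogeneous.* The map $(t,u,v)\mapsto(r^4t,r^{10}u,r^5v)$ takes $S(A,B,C)$ to $S(r^2A,r^6B,r^{10}C)$ and pulls $\omega$ back to $r^{-1}\omega$. By (4),

$$g_k(r^2A,r^6B,r^{10}C)=r^kg_k(A,B,C).$$

It follows that

$$
g_2\in\mathbb CA,\qquad g_6\in\mathbb CB+\mathbb CA^3,\qquad g_{10}\in\mathbb CC+\mathbb CA^2B+\mathbb CA^5 .
$$

The period map has open image by Proposition 3, so $g_2\neq0$. In the coordinates (H), the period map of $S(1,X,Y)$ is therefore an affine-linear map

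$$\varphi(X,Y)=\bigl(g_6/g_2^3,\ g_{10}/g_2^5\bigr)(1,X,Y).$$

It is invertible, again because its image is open.

### 7.3 The period map is the identity

Let $A=1$ and $Y\neq0$, and put $t=s^2$. The quintic becomes $h(s)h(-s)$, where

$$h(s)=5s^4-5Xs^2+Y/4-2s^5 .$$

The two factors have no common root. So the quintic has a multiple root exactly when $h=h'=0$ for some $s\neq0$, that is, when

$$
X=s^2(2-s),\qquad Y=4s^4(5-3s).\tag{6}
$$

Substituting (6) in $K$, with $r=2-s$, gives

$$
64s^{10}\bigl[27r^5-45r^3(3r-1)+20r(3r-1)^2-(5r-2)^2-(2-r)^2(3r-1)^3\bigr]=0 .
$$

The degrees 3 and 5 in (6) are coprime, so (6) is the normalization of a curve of degree three over the $X$-line. Since $-K$ is a monic cubic in $Y$, this curve is all of $\{K=0\}$.

Thus $\varphi$ lifts locally to $\mathbb H^2$ at every point outside $\Sigma=\{YK=0\}$. As $\varphi$ is invertible, the quotient map $\mathbb H^2\to\mathbb H^2/G$ is unramified over the image of such a point. By (H), $\varphi^{-1}(\Sigma)\subset\Sigma$.

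An affine automorphism preserves degrees of curves. So $\varphi$ preserves both the line $Y=0$ and the irreducible quintic $K=0$. It induces an automorphism of the affine $s$-line preserving the divisor of $Y$, which is $4[0]+[5/3]$. This automorphism fixes two points and is therefore the identity. Hence $\varphi$ fixes the quintic pointwise, and $\varphi=\mathrm{id}$.

We have shown that the period map, in the coordinates (1), is the multivalued inverse of the quotient map. By (c), the system $DZ=D'Z=0$ is uniformizing in these coordinates.

### 7.4 The explicit system

It remains to change variables. Put $\delta=\kappa\partial_\kappa$. Substituting $\lambda=(1-\kappa)/4$ and $\partial_\lambda=-4\kappa^{-1}\delta$ gives

$$
\begin{aligned}
\tfrac\kappa\lambda D&=2\delta(2\delta+6\beta+1)-\kappa(2\delta+5\beta+1)(2\delta+5\beta+2),\\
\tfrac15(D'-4D)&=80\mu\kappa^{-2}\delta(\delta-1)+\beta(2\delta+6\beta+1)-\kappa\beta(2\delta+5\beta+1).
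\end{aligned}
$$

The substitution (5) is monomial in $\kappa,\mu$. With $a=X\partial_X$ and $b=Y\partial_Y$, it gives

$$
\delta=-3a-5b,\qquad\beta=a+2b,\qquad\kappa=\frac{Y}{5X^2},\qquad\frac{80\mu}{\kappa^2}=-\frac Y{50X}.
$$

Multiply the two operators by $-5X^2$ and $50X^2$ respectively. They become

$$
\begin{aligned}
\mathcal E_1&=10X^2(3a+5b)(2b+1)+Y(a-1)(a-2),\\
\mathcal E_2&=-XY(3a+5b)(3a+5b+1)+50X^2(a+2b)(2b+1)+10Y(a+2b)(a-1).
\end{aligned}
$$

In the basis $X^2\partial_X^2,\ XY\partial_X\partial_Y,\ Y^2\partial_Y^2,\ X\partial_X,\ Y\partial_Y,\ 1$, their coefficients are

$$
\begin{aligned}
\mathcal E_1&:\ (Y,\ \ 60X^2,\ \ 100X^2,\ \ 30X^2-2Y,\ \ 150X^2,\ \ 2Y),\\
\mathcal E_2&:\ (10Y-9XY,\ \ 100X^2+20Y-30XY,\ \ 200X^2-25XY,\\
&\qquad 50X^2-12XY,\ \ 300X^2-20Y-30XY,\ \ 0).
\end{aligned}
$$

The two operators in (2) are exactly

$$
\frac{(8X-Y)\mathcal E_1-4X\mathcal E_2}{X^2Y}\qquad\text{and}\qquad\frac{(9X-10)\mathcal E_1+\mathcal E_2}{25XY^2}.
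$$

Since $(8X-Y)+4X(9X-10)=Q\not\equiv0$, the two systems are equivalent. This proves (d) and completes the proof of the theorem. ∎
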